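\documentclass[a4paper,12pt]{article}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{geometry}
\usepackage{enumerate}
\theoremstyle{definition}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Cla}{Claim}
\newtheorem{Cas}{Case}
\newcommand{\ol}{\overline}

\begin{document}
\title{A short proof of the chain theorem for planar PM-compact bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A brick is a 3-connected graph in which the deletion of any two vertices leaves a graph with a perfect matching. It is PM-compact if any two of its perfect matchings differ in a single cycle.

Zhang, Li and Lu [arXiv:2610.15534] proved that every planar PM-compact brick can be reduced to an odd wheel, up to multiple edges, by contracting one triangle at a time, with every intermediate graph a planar PM-compact brick.

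We give a short proof of this theorem. It works with the cuts whose two shores are 2-connected and factor-critical, and it needs neither robust cuts nor a classification of splicings of wheels.

\vskip 0.1in
\noindent{\bf Keywords:} Matching covered graph; PM-compact brick; Factor-critical graph; Chain theorem
\end{abstract}

\section{Introduction}

Graphs are finite and loopless. They may have multiple edges, and two parallel edges form a cycle of length two. Keeping one edge from each parallel class gives the \emph{underlying graph}. A graph with a perfect matching is \emph{matchable}; this includes the empty graph. A \emph{matching covered} graph is a connected graph on at least two vertices in which every edge lies in a perfect matching. Undefined terms can be found in \cite{LP}.

For $X\subset V(G)$, write $\ol X=V(G)\setminus X$, and let the \emph{cut} $\partial(X)$ be the set of edges between $X$ and $\ol X$. The cut is \emph{nontrivial} if $|X|,|\ol X|\geq 2$, and \emph{tight} if every perfect matching has exactly one edge in it. A \emph{brick} is a nonbipartite matching covered graph with no nontrivial tight cut. The graph $G/X$ arises by shrinking $X$ to one vertex, discarding loops and keeping multiple edges.

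An \emph{odd wheel} consists of an odd cycle, the \emph{rim}, and one more vertex, the \emph{hub}, joined to each rim vertex by a \emph{spoke}. For brevity, a \emph{wheel} will mean any graph whose underlying graph is an odd wheel.

A brick is \emph{extremal} if its perfect matchings have linearly independent incidence vectors. De Carvalho, Lucchesi and Murty \cite{CLM05} conjectured that every extremal brick except the Petersen graph reduces to a wheel by triangle contractions that stay within the extremal bricks. Feng and Lu found nonplanar counterexamples (see the account in \cite{ZLL}), and Zhou et al.\ \cite{Zhou} proved the planar case.

A matchable graph is \emph{PM-compact} if it has no two disjoint even cycles whose deletion leaves a matchable graph. (Throughout, disjoint means vertex-disjoint.) Equivalently, no perfect matching $M$ has two disjoint $M$-alternating cycles. Equivalently again, the symmetric difference $M\oplus M'$ of any two distinct perfect matchings is a single cycle. Extremal bricks are PM-compact, and Zhang, Li and Lu extended the planar result to this larger class.

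\begin{The}\label{main}(\cite{ZLL})
For every planar PM-compact brick $G$ there are planar PM-compact bricks $G=G_0,G_1,\dots,G_n$ such that $G_{i+1}=G_i/T_i$ for some triangle $T_i$ of $G_i$ ($0\leq i<n$), and the underlying graph of $G_n$ is an odd wheel.
\end{The}

The purpose of this paper is to give a shorter proof of Theorem \ref{main}. We call a vertex set a \emph{side} if both it and its complement induce 2-connected factor-critical graphs. Contracting a side preserves all the hypotheses, so the task is to find a side with three vertices.

The proof in \cite{ZLL} has two long parts. One shows that a triangle found by induction in a contraction of $G$ can be contracted in $G$ too, or can be replaced by one that can. Here we observe that when a side of a contraction fails to be a side of $G$, the failure exhibits another side of $G$ (Lemma \ref{lift}). The other part determines the planar PM-compact splicings of two wheels. Here it is enough to find two disjoint triangles with Hamiltonian complements (Lemma \ref{cycles}). Robust cuts, removable edges, the theorems of Kotzig and Whitney, and the classification of bricks with few perfect matchings are no longer needed.

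Several ideas are kept from \cite{ZLL}. These are the plan of splitting off a wheel and applying induction to the rest, the use of Theorems \ref{solid} and \ref{bip} to find that wheel, the elementary Lemmas \ref{inherit} and \ref{force}, and the parity argument that opens the proof of Lemma \ref{cycles}. The alternating paths and the count of three perfect matchings in Section \ref{secfan} also have counterparts there. No result of \cite{ZLL} is assumed.

Section 2 lists the four theorems we quote and some facts about contraction. Section 3 shows that sides exist and describes the smallest ones. Section 4 treats two wheels spliced at their hubs, and Section 5 proves Theorem \ref{main}.

\section{Preliminaries}

We ascribe to a vertex set the properties of the subgraph it induces, and we identify a subgraph with its vertex set when convenient. Unless stated otherwise, the contraction vertex of $G/X$ is $x$.

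A graph $G$ is \emph{factor-critical} if $G-v$ is matchable for every vertex $v$. Such a graph is connected and has odd order. A graph $G$ on at least four vertices is \emph{bicritical} if $G-u-v$ is matchable for all distinct $u,v$. A set $B\subseteq V(G)$ is a \emph{barrier} if $G-B$ has at least $|B|$ odd components. We use Tutte's theorem in the following form.

\begin{The}\label{tutte}(\cite{Tutte})
Let $u,v$ be distinct vertices of a graph $G$ of even order. Then $G-u-v$ is matchable if and only if no barrier contains both $u$ and $v$.
\end{The}

\begin{The}\label{elp}(\cite{ELP})
The bricks are exactly the 3-connected bicritical graphs.
\end{The}

Both descriptions of bricks will be used. In particular, if $\partial(X)$ is a nontrivial cut of a brick and $|X|$ is odd, then some perfect matching has at least three edges in $\partial(X)$.

A cut $\partial(X)$ is \emph{separating} if $G/X$ and $G/\ol X$ are matching covered.

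\begin{The}\label{solid}(\cite{CLM06})
A simple planar brick with no nontrivial separating cut is an odd wheel.
\end{The}

\begin{The}\label{bip}(\cite{Wang}; stated in this form in \cite{CKWL})
A bipartite PM-compact matching covered graph with minimum degree at least three either has two vertices or is $K_{3,3}$.
\end{The}

The next lemma is the familiar expansion of a blossom.

\begin{Lem}\label{expand}
If $X$ and $G/X$ are factor-critical, then so is $G$.
\end{Lem}
\begin{proof}
For $v\in X$, combine perfect matchings of $X-v$ and $G/X-x$. For $v\notin X$, a perfect matching of $G/X-v$ covers exactly one vertex $u$ of $X$, and we add a perfect matching of $X-u$.
\end{proof}

\begin{Lem}\label{inherit}
Let $G$ be PM-compact. Suppose that $G/X$ is matchable, and that $X-v$ is matchable for every $v\in X$ with a neighbor in $\ol X$. Then $G/X$ is PM-compact.
\end{Lem}
\begin{proof}
Two distinct perfect matchings $M,M'$ of $G/X$ extend to perfect matchings of $G$, each with one edge in $\partial(X)$. The extensions differ in a single cycle, which has at most two edges in $\partial(X)$. Its image $M\oplus M'$ in $G/X$ is therefore a single cycle.
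\end{proof}

\begin{Lem}\label{brick}
Let $G$ be a brick, and let $\ol X$ be factor-critical with $|\ol X|\geq 3$. Then $G/X$ is bicritical. If $\ol X$ is also 2-connected, then $G/X$ is a brick.
\end{Lem}
\begin{proof}
A barrier of $G/X$ with at least two vertices avoids $x$, because $G/X-x$ is factor-critical. As $|X|$ is odd, it is then a barrier of $G$, which is impossible. Similarly, if $G/X-x$ is 2-connected, then a vertex cut of $G/X$ with at most two vertices avoids $x$. It is then a vertex cut of $G$, which is impossible.
\end{proof}

Recall that $X$ is a \emph{side} of $G$ if both $X$ and $\ol X$ are 2-connected and factor-critical. This depends only on the underlying graph. A side with three vertices spans a triangle, and we call it \emph{triangular}. Contracting a connected set preserves planarity, so Lemmas \ref{inherit} and \ref{brick} give the following corollary, which we use without further mention.

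\begin{Cor}\label{contract}
If $X$ is a side of a planar PM-compact brick $G$, then $G/X$ and $G/\ol X$ are planar PM-compact bricks.
\end{Cor}

\begin{Lem}\label{force}
Let $X$ be a side of a planar PM-compact brick $G$, and let $vw$ be an edge with $v\in X$ and $w\in\ol X$. If $X-v$ has two perfect matchings, then $vw$ is the only edge of $\partial(X)$ at $v$, and $\ol X-w$ has only one perfect matching.
\end{Lem}
\begin{proof}
The graph $X-v$ has an even cycle $C$ such that $X-v-C$ is matchable. A second edge of $\partial(X)$ at $v$ would give a cycle of length two in $G/\ol X$. A second perfect matching of $\ol X-w$ would give an alternating cycle in $\ol X-w$. Together with $C$, these cycles contradict the PM-compactness of $G/\ol X$ and of $G$, respectively.
\end{proof}

\section{A structure theorem for smallest sides}

An \emph{end block} of a connected graph is a block containing at most one cut vertex of the graph.

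\begin{Lem}\label{block}
Let $G$ be a brick, let $A$ and $\ol A$ be factor-critical with at least three vertices each, and let $Z$ be an end block of $\ol A$. Then $Z$ is 2-connected, and $Z$ and $\ol Z$ are factor-critical. If $A$ is 2-connected, then $Z$ is a side.
\end{Lem}
\begin{proof}
We may assume that $L=\ol A\setminus Z$ is nonempty. Let $s$ be the cut vertex of $\ol A$ in $Z$, so that no edge joins $L$ to $Z-s$. The graph $G/A$, with contraction vertex $a$, is bicritical by Lemma \ref{brick}. Deleting $a$ and $s$ shows that $L$ and $Z-s$ are matchable.

For $v\in Z-s$, a perfect matching of $G/A-a-v$ must match $s$ into the odd set $Z-s-v$. Hence $Z$ is factor-critical. Being a block with at least three vertices, it is 2-connected. For $v\in L$, a perfect matching of $G/A-s-v$ must match $a$ into the odd set $L-v$. Hence $L\cup\{a\}$ is factor-critical, and so is $\ol Z=L\cup A$ by Lemma \ref{expand}.

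Suppose that $A$ is 2-connected and $\ol Z$ has a cut vertex $v$. Since $A-v$ is connected, some component of $\ol Z-v$ lies in $L$. Then $\{v,s\}$ separates this component from $Z-s$ in $G$, a contradiction.
\end{proof}

The next lemma carries sides of a contraction back to $G$. Its first part is close to the criterion in \cite{CLM05} for a splicing of two bricks to be a brick.

\begin{Lem}\label{lift}
Let $X$ be a side of a brick $G$, let $A$ be a side of $G/X$ with $x\notin A$, and put $L=\ol X\setminus A$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $L$ has at least two neighbors in $X$, and $A$ is a side of $G$.
\item $L$ has exactly one neighbor $s$ in $X$, and $L\cup\{s\}$ is a side of $G$ that induces a copy of $G/X-A$.
\end{enumerate}
\end{Lem}
\begin{proof}
The graph $G-A$, on the vertex set $X\cup L$, is factor-critical by Lemma \ref{expand}. Since $G/X-A$ is 2-connected, $L$ is connected and has a neighbor in $X$, and no vertex of $L$ is a cut vertex of $G-A$. If $L$ has two neighbors in the 2-connected set $X$, then no vertex of $X$ is a cut vertex either, and (i) holds. If $s$ is the only neighbor, then $L\cup\{s\}$ induces a copy of $G/X-A$ and is an end block of $G-A$. It is a side by Lemma \ref{block}.
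\end{proof}

We now obtain a form of the structure theorem \cite[Theorem 4.5]{ZLL} that applies to every side of minimum cardinality. We call these sides \emph{smallest}.

\begin{The}\label{structure}
Let $G$ be a planar PM-compact brick that is not a wheel. Then $G$ has a side, and $G/\ol X$ is a wheel for every smallest side $X$.
\end{The}
\begin{proof}
We may assume that $G$ is simple. By Theorem \ref{solid}, it has a nontrivial separating cut $\partial(A)$. Both $A$ and $\ol A$ have odd size, and both are connected because a matching covered graph has no cut vertex. Thus $G/A$ is planar, and it is PM-compact by Lemma \ref{inherit}.

Suppose that $G/A$ has a barrier $B$ with $|B|\geq2$. Every perfect matching of $G/A$ pairs the vertices of $B$ bijectively with the odd components of $G/A-B$. Since $G/A$ is matching covered, $B$ is independent and every component $K$ of $G/A-B$ is odd. For the same reason, $K-v$ is matchable whenever $v\in K$ has a neighbor in $B$. Contracting all these components gives a planar bipartite matching covered graph on $2|B|\geq4$ vertices, which is PM-compact by Lemma \ref{inherit}. The edges at each of its vertices form a cut of $G$, so its minimum degree is at least three. This contradicts Theorem \ref{bip}.

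Hence $G/A$ is bicritical and $\ol A$ is factor-critical. By symmetry, so is $A$. Let $Z$ be an end block of $\ol A$. By Lemma \ref{block}, applied first to $A$ and then to $Z$, every end block of $\ol Z$ is a side. This proves the first assertion.

Let $X$ be a smallest side. If $G/\ol X$ is not a wheel, then it has a side $A'$ by the first assertion. Taking the complement if necessary, we have $A'\subset X$ and $3\leq|A'|\leq|X|-2$. Lemma \ref{lift} gives a side of $G$ with $|A'|$ or $|X|-|A'|+1$ vertices, contrary to the choice of $X$.
\end{proof}

\section{Two wheels spliced at their hubs}

\begin{Lem}\label{cycles}
Let $G$ be a planar PM-compact brick whose underlying graph has disjoint induced odd cycles $C$ and $D$ covering $V(G)$. Then $G$ has two disjoint triangular sides.
\end{Lem}
\begin{proof}
Assume that $G$ is simple and embedded in the sphere. Since $C$ is induced and $G-C$ is connected, $C$ bounds a face, and likewise so does $D$. The edges of $\partial(C)$, which we call \emph{rungs}, lie in the annulus between $C$ and $D$. Every vertex has degree at least three and so meets a rung. Hence the face between two consecutive rungs is either a triangle, or a quadrangle with one edge on each of $C$ and $D$.

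Choose a perfect matching $M$ with $m\geq3$ rungs; note that $m$ is odd. These rungs cut the annulus into $m$ \emph{sectors}, each bounded by an $M$-alternating cycle. If $m\geq5$, then the first and third of these cycles are disjoint. So $m=3$.

Consider a sector bounded by the paths $a_0a_1\dots a_p$ of $C$ and $b_0b_1\dots b_q$ of $D$, with $a_0b_0,a_pb_q\in M$. Both $p$ and $q$ are odd. Let $a_ib_j$ be any other rung in this sector. If $i$ and $j$ are even, then $a_0\dots a_ib_j\dots b_0a_0$ is an $M$-alternating cycle disjoint from the boundary of the sector beyond $a_pb_q$, a contradiction. By symmetry, $i$ and $j$ are not both odd. So $i+j$ is odd.

As we cross the sector rung by rung, $i+j$ runs from $0$ to the even number $p+q$. It grows by one at a triangle and by two at a quadrangle. Call the sector \emph{long} if $p+q\geq4$. Since all intermediate values are odd, a long sector consists of a triangle, then one or more quadrangles, then a triangle.

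Suppose that two sectors are long. They share a rung of $M$, and the two triangles on this rung span a 4-cycle $Q$. Beyond each of these triangles lies a quadrangle. The far rungs of the two quadrangles join the paths $C-Q$ and $D-Q$ into a Hamilton cycle of $G-Q$. This cycle is even, contrary to PM-compactness.

If no sector is long, then $C$ and $D$ are the required triangles. Otherwise exactly one sector is long. Its two triangles are disjoint, since a quadrangle lies between them. Let $T$ be either one. Take the far rung of the quadrangle next to $T$ in this sector, and the rung of $M$ that does not bound this sector. These two rungs join the paths $C-T$ and $D-T$ into a Hamilton cycle of $G-T$. This cycle is odd, so $G-T$ is 2-connected and factor-critical, and $T$ is a side.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{contract} and induction, it suffices to show that every planar PM-compact brick is a wheel or has a triangular side. Let $G$ be a counterexample with the fewest vertices. Passing to the underlying graph, we may assume that $G$ is simple. Every side of $G$ has at least five vertices.

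Suppose that $X$ is a side and $G/\ol X$ is a wheel. If the contraction vertex is the hub, then $X$ induces an odd cycle. If it lies on the rim, then we call $X$ a \emph{fan}. By Theorem \ref{structure}, $G$ has a smallest side, and it is of one of these two kinds. This contradicts the following two claims, which are proved below.

\begin{Cla}\label{nofan}
No side of $G$ is a fan.
\end{Cla}

\begin{Cla}\label{nocycle}
No smallest side of $G$ induces a cycle.
\end{Cla}

Hence there is no counterexample.
\end{proof}

Both claims use the following observation. Let $X$ be any side of $G$, and put $Y=\ol X$. By the choice of $G$, either $G/X$ is a wheel or it has a triangular side $T$. In the latter case:
\begin{enumerate}[(a)]
\item if $x\notin T$, then $Y\setminus T$ has exactly one neighbor $s$ in $X$, and $(Y\setminus T)\cup\{s\}$ is a side of $G$;
\item if $x\in T$, then $T-x$ has at least two neighbors in $X$, and $Y\setminus T$ is a side of $G$.
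\end{enumerate}
To see this, apply Lemma \ref{lift} with $A=T$ in (a), and with $A=Y\setminus T$ in (b). In each case the other outcome of the lemma is a triangular side of $G$.

\subsection{Proof of Claim \ref{nofan}}\label{secfan}

Suppose that $X$ is a fan, and put $Y=\ol X$. Then $X$ consists of a path $P$ of even order at least four, with ends $p_1$ and $p_2$, and a vertex $h$ adjacent to all of $P$. The vertices of $X$ with neighbors in $Y$ are $p_1$, $p_2$ and $h$.

For $i=1,2$, the graph $X-p_i$ has an even Hamilton cycle. By Lemma \ref{force}, $p_i$ has exactly one neighbor $y_i$ in $Y$, and
\begin{equation}\label{unique}
Y-y_i\text{ has only one perfect matching.}
\end{equation}
Also $y_1\neq y_2$, since otherwise $\{h,y_1\}$ separates $G$. Put $K=\{h,y_1,y_2\}$, the set of neighbors of $P$.

Suppose first that $G/X$ is a wheel. If $Y$ is a fan, then some $y_i$ is an end of its path, so $Y-y_i$ has an even Hamilton cycle, contrary to \eqref{unique}. Hence $Y$ is an odd cycle, and all its vertices other than $y_1,y_2$ are adjacent to $h$. If $y_1$ and $y_2$ are nonadjacent, then $P$ and the two paths of $Y-y_1-y_2$ are each adjacent to all of $K$, which gives a $K_{3,3}$ minor. If they are adjacent, then $P\cup\{y_1,y_2\}$ and its complement both have even Hamilton cycles, contrary to PM-compactness.

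So $G'=G/X$ has a triangular side $T$. We give the name $h$ also to the contraction vertex of $G'$. Then every edge of $G'$ with at most one end in $K$ is an edge of $G$ with the same ends.

If $h\notin T$, then the vertex $s$ in (a) has at least two neighbors in $Y$, because $(Y\setminus T)\cup\{s\}$ is 2-connected. So $s=h$, and hence $y_1,y_2\in T$. If $h\in T$, then $T$ contains $y_1$ or $y_2$ by (b). In either event $|T\cap K|\geq2$.

\begin{Cas}
$|T\cap K|=2$.
\end{Cas}

Let $w$ be the vertex of $K\setminus T$. Take a perfect matching $N$ of $G'$ with three edges in $\partial(T)$, and a perfect matching $N'$ of $G'-T-w$. The vertices of degree one in $N\oplus N'$ are $w$ and those of $T$. So $N\oplus N'$ has two path components: a path $S$ from $w$ to some $t\in T$, and a path $R$ joining the other two vertices of $T$. Both are $N$-alternating, and both begin and end with edges of $N$. The interior $R^\circ$ of $R$ is nonempty, since $N$ has no edge inside $T$.

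Suppose that $t\notin K$, so that the ends of $R$ lie in $K$. Since $G'-T$ is connected, we can enlarge $S-t$ to a connected set $U$ in $G'-T$ that is disjoint from $R^\circ$ and adjacent to it. Each of $P$, $\{t\}$ and $R^\circ$ is now adjacent to $U$ and to both ends of $R$. None of the edges of $G'$ used here has both ends in $K$, so $G$ has a $K_{3,3}$ minor, a contradiction.

Hence $t\in K$. An edge of $T$ closes $R$ to an even cycle $H$. This cycle contains just one vertex of $K$, so it is a cycle of $G$. Moreover, $N$ restricts to a perfect matching of $G'-H-S$. If $S$ joins $y_1$ to $y_2$, then $S$ and $P$ form an even cycle of $G$ disjoint from $H$, contrary to PM-compactness. If $S$ joins $h$ to some $y_i$, then $Y-y_i$ is partitioned into $H$, the interior of $S$, and $G'-H-S$. The last two parts are matchable, so $Y-y_i$ has two perfect matchings, contrary to \eqref{unique}.

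\begin{Cas}
$T=K$.
\end{Cas}

By (b), $B=Y\setminus T$ is a side of $G$, with $\ol B=P\cup K$. For each $v\in K$, the graph $\ol B-v$ has two perfect matchings. Indeed, $\ol B-h$ has an even Hamilton cycle through $y_1y_2$, while $\ol B-y_1$ is spanned by the edge $p_2y_2$ and the Hamilton cycle of $X-p_2$, and $y_2$ is symmetric to $y_1$. Every edge of $\partial(B)$ has an end in $K$. By Lemma \ref{force}, there are at most three such edges, and each lies in just one perfect matching of $G/\ol B$. So the brick $G/\ol B$ has at most three perfect matchings.

A brick with a side $Z$ has at least four perfect matchings. Each of the three or more edges of $\partial(Z)$ is the only edge of this cut in some perfect matching, and the cut is not tight. Thus $G/\ol B$ has no side, and it is a wheel by Theorem \ref{structure}. Distinct spokes lie in distinct perfect matchings, so this wheel has four vertices. Then $B$ is a triangular side of $G$, a contradiction.\qed

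\subsection{Proof of Claim \ref{nocycle}}

Suppose that a smallest side $X$ induces a cycle. Put $k=|X|\geq5$ and $Y=\ol X$. If $G/X$ is a wheel, then $Y$ also induces a cycle by Claim \ref{nofan}, and Lemma \ref{cycles} gives a triangular side of $G$. So $G/X$ has a triangular side $T$.

Let $B$ be the side of $G$ given by (a) or (b), and let $b$ be the contraction vertex of $G/B$. In both cases the underlying graph of $G/B$ is partitioned into an induced $k$-cycle and a triangle. In case (a) these are $(X-s)\cup\{b\}$ and $T$. In case (b) they are $X$ and $(T-x)\cup\{b\}$; the latter is a triangle because $Y$ is 2-connected.

By Lemma \ref{cycles}, $G/B$ has disjoint triangular sides $T_1$ and $T_2$, and we may assume that $b\notin T_1$. Since $T_1$ is not a side of $G$, Lemma \ref{lift} gives a side $Z$ of $G$ that induces a copy of $G/B-T_1$. Thus $Z$ has $k$ vertices and contains a copy of the triangle $T_2$. But $Z$ is a smallest side, so it induces a cycle of length $k\geq5$ by Theorem \ref{structure} and Claim \ref{nofan}. This is a contradiction.\qed

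\end{document}
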